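\documentclass[11pt,twoside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Planar MHD with bulk viscosity only]{Global large solutions for planar magnetohydrodynamics with bulk viscosity as the only dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar compressible magnetohydrodynamics with a nonzero longitudinal magnetic field, when the shear viscosity, the resistivity and the heat conductivity all vanish. The transverse fields then solve a quasilinear wave system without diffusion, coupled to one parabolic equation. We prove global existence and uniqueness of strong solutions for arbitrarily large $H^1$ data with positive density and pressure, on the line, on the circle and in a slab. On the line and on the circle, smooth data give smooth solutions. Thus bulk viscosity alone prevents both shocks and vacuum.
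\end{abstract}

\maketitle

\section{Introduction}

A compressible, electrically conducting gas is described by the equations of magnetohydrodynamics (MHD). For flows depending on one space variable they are
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+P+\tfrac12|b|^2\big)_x=\lambda u_{xx},\\
&(\rho w)_t+(\rho uw-\beta b)_x=\mu w_{xx},\\
&b_t+(ub-\beta w)_x=\nu b_{xx},\\
&P_t+uP_x+\gamma Pu_x=(\gamma-1)\big(\lambda u_x^2+\mu|w_x|^2+\nu|b_x|^2+(\kappa\theta_x)_x\big).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $P=\rho\theta$ the pressure, $\theta$ the temperature and $\gamma>1$ the adiabatic exponent. The velocity is $(u,w)\in\R\times\R^2$ and the magnetic field is $(\beta,b)\in\R\times\R^2$, with $\beta$ constant. The coefficients $\mu,\nu,\kappa$ are the shear viscosity, the resistivity and the heat conductivity. The longitudinal viscosity $\lambda$ equals the bulk viscosity when $\mu=0$.

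Without dissipation, smooth solutions can break down in finite time \cite{Ram}. With all dissipative terms present they are global. See Kawashima and Okada \cite{KO} for small data, and Kazhikhov and Smagulov \cite{KSm}, Chen and Wang \cite{CW} and Wang \cite{Wang} for large data. These works extend the theory of Kanel \cite{Kan} and of Kazhikhov and Shelukhin \cite{KS} for viscous gases.

Later work has reduced the dissipation needed for large data. Fan, Jiang and Nakamura \cite{FJN} removed the shear viscosity, keeping $\nu>0$. Jiang and Zhang \cite{JZ} removed the resistivity for isentropic flow with $\beta=0$, where $b/\rho$ is simply transported. For $\beta\ne0$ the resistivity was removed by Y.~Li \cite{YLi}, keeping $\mu,\kappa>0$. J.~Li and M.~Li \cite{LL} then treated $\nu=\kappa=0$, keeping $\mu>0$. Theirs is the result closest to ours.

For $\beta\neq0$, each of these theorems needs diffusion in at least one of the equations for $w$ and $b$. To our knowledge, the large data problem has remained open when both are absent. In this paper we solve it in the case
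\[
\lambda>0,\qquad \mu=\nu=\kappa=0,\qquad \beta\neq0 .
\]

Measure $t$ in units of $\lambda/\beta^2$, $x$ in units of $\lambda/|\beta|$, the velocity in units of $|\beta|$, $b$ in units of $\beta$ and $P$ in units of $\beta^2$. Then $\lambda=\beta=1$. In the Lagrangian mass coordinate $y$, with $v=1/\rho$, the system becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&v_t=u_y,\qquad u_t=\Big(\frac{u_y}{v}-P-\frac12|b|^2\Big)_y,\\
&w_t=b_y,\qquad (vb)_t=w_y,\\
&P_t+\gamma P\frac{u_y}{v}=\iota(\gamma-1)\Big(\frac{u_y}{v}\Big)^2,
\end{aligned}\right.
\end{equation}
with $\iota=1$. We also allow $\iota=0$, which contains the isentropic model $P=Av^{-\gamma}$.

The second line of \eqref{sys} is the wave equation $\phi_{tt}=(\phi_y/v)_y$ for a potential with $\phi_t=w$ and $\phi_y=vb$. So \eqref{sys} couples a parabolic equation to a quasilinear wave equation. The Poiseuille flow of nematic liquid crystals, studied by Chen, Huang and Liu \cite{CHL} and by Chen, Hu and Zhang \cite{CHZ}, has the same type of coupling. Following those papers, we organize the proof around the flux of the parabolic equation,
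\begin{equation}\label{defJ}
J=\frac{u_y}{v}-P-\frac12|b|^2 .
\end{equation}

We consider three spatial domains $\Omega$.
\begin{itemize}
\item The line $\R$, with $(v,u,w,b,P)\to(\bar v,0,0,\bar b,\bar P)$ at infinity. The constants $\bar v,\bar P>0$ and $\bar b\in\R^2$ are arbitrary.
\item The circle $\T=\R/\ell\mathbb Z$, with any $\ell>0$.
\item The slab $(0,\ell)$. At each wall we impose one of the conditions
\begin{equation}\label{BC}
u=0,\ w=0\qquad\text{or}\qquad u=0,\ b=0.
\end{equation}
The choices at the two walls may differ.
\end{itemize}
In the last two cases we set $\bar v=\bar P=1$ and $\bar b=0$.

\subsection{Main result}
Write $U=(v-\bar v,u,w,b-\bar b,P-\bar P)$, $\theta=vP$ and $\bar\theta=\bar v\bar P$. Let $\psi(s)=s-1-\log s$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Dependence of constants on $\gamma$, $\ell$, $\bar v$, $\bar b$, $\bar P$ is not indicated.

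\begin{theorem}\label{main}
Let $\gamma>1$, $\iota\in\{0,1\}$, and let $\Omega$ be one of the three domains above. Assume that, for some $\Lambda<\infty$,
\begin{equation}\label{data}
\|U_0\|_{H^1}+\|1/v_0\|_{L^\infty}+\|1/P_0\|_{L^\infty}\le\Lambda .
\end{equation}
In the slab, assume also that the data satisfy the boundary conditions.

For every $T\in(0,\infty)$, system \eqref{sys} has a unique strong solution on $[0,T]$ with $U(0)=U_0$, in the sense of Definition \ref{def}. It satisfies
\begin{equation}\label{bound}
\sup_{0\le t\le T}\big(\|U\|_{H^1}+\|1/v\|_{L^\infty}+\|1/P\|_{L^\infty}\big)+\int_0^T\big(\|u_{yy}\|^2+\|U_t\|^2\big)\dd t\le C(\Lambda,T).
\end{equation}
Two solutions whose data obey \eqref{data} satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|U(t)-\tilde U(t)\|\le C(\Lambda,T)\,\|U_0-\tilde U_0\| .
\end{equation}
The energy and the dissipation density
\begin{equation}\label{defE}
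\begin{aligned}
\mathcal E(t)&=\int_\Omega\Big[\frac{u^2+|w|^2+v|b-\bar b|^2}{2}+\bar\theta\,\psi\Big(\frac v{\bar v}\Big)+\frac{\bar\theta}{\gamma-1}\psi\Big(\frac\theta{\bar\theta}\Big)\Big]\dd y,\\
\mathcal D&=\Big(1-\iota+\iota\frac{\bar\theta}{\theta}\Big)\frac{u_y^2}{v}
\end{aligned}
\end{equation}
are related by
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^t\!\!\int_\Omega\mathcal D\dd y\dd\tau=\mathcal E(0).
\end{equation}
Finally, if $\Omega=\R$ or $\T$ and $U_0\in H^s$ for every $s$, then the solution is smooth.
\end{theorem}

\begin{definition}\label{def}
We call $U$ a \emph{strong solution} on $[0,T]$ if

(i) $U\in L^\infty(0,T;H^1)$, $U_t\in L^2(0,T;L^2)$ and $u\in L^2(0,T;H^2)$;

(ii) $v$ and $P$ have positive lower bounds;

(iii) \eqref{sys} holds almost everywhere, together with \eqref{BC} in the slab.

\noindent A strong solution is \emph{smooth} if $U\in C^\infty([0,T];H^s)$ for every $s$.
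\end{definition}

One cannot expect smoothing or decay of $w$ and $b$. Indeed, let $v$ and $P$ be constant, $u=0$ and $c=v^{-1/2}$. For any profile $B$ of constant modulus, the Alfv\'en wave $b=B(y-ct)$, $w=-(b-\bar b)/c$ solves \eqref{sys}.

We now describe the difficulty. By \eqref{defJ},
\begin{equation}\label{vrep}
v=v_0\exp\int_0^t\Big(J+P+\frac12|b|^2\Big)\dd\tau .
\end{equation}
To exclude vacuum one must therefore bound $\int|b|^2\dd t$ along every particle path. When $\nu>0$ such a bound comes from the parabolic equation for $b$. When $\mu>0$ it can be obtained from the transverse effective viscous flux of \cite{LL}. In our case it is a trace estimate for a wave equation. The usual proof of that estimate needs control of $v_y$, which the energy does not give.

We use two ideas. The first, from \cite{CHL,CHZ}, is that $J$ is better behaved than the terms it is made of, so that $u_y$ should be eliminated from the wave equation in favor of $J$. The second is to use the wave equation to exchange time and space derivatives. In the energy identity for the time derivatives of \eqref{sys}, the dangerous term is $u_y|b_t|^2$. Eliminating $u_y$ splits it into a nonlinear damping and the term $vJ|b_t|^2$. The exchange of derivatives turns the latter into $J$ times the energy density, which an integrating factor removes. The commutators created in this step are of top order, but they combine with the viscous term into a positive quadratic form. The remaining quartic term is absorbed by a Ladyzhenskaya inequality in the $(t,y)$ plane. No upper bound on $v$ and no bound on $v_y$ is used in this argument. Unlike \cite{CHL,CHZ}, we do not pass to characteristic coordinates.

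Several ingredients have other sources. In gas dynamics $J$ is the effective viscous flux; see \cite{Hoff,JLi,LL}. The use of its time integral to bound the density goes back to \cite{KS}. The wave part of \eqref{sys} resembles the Kerr--Debye model of nonlinear optics, and the idea of differentiating in time only comes from the work of Carbou and Hanouzet on that model \cite{CH}; see also \cite{CHN}.

\subsection{Structure of this paper}
The main step is the following a priori estimate, which is proved in Sections \ref{S2} and \ref{S3}.

\begin{theorem}\label{apriori}
Let $\Omega=\R$ or $\T$. Let $U$ be a smooth solution on $[0,T]$ whose data satisfy \eqref{data} and $\|u_0''\|\le\Lambda$. Then
\[
v+\frac1v+P+\frac1P+|b|+|u_y|+|J|\le C\qquad\text{on }[0,T]\times\Omega,
\]
where $C$ depends only on $\Lambda$ and on an upper bound for $T$.
\end{theorem}

In Section \ref{S4} we deduce Theorem \ref{main} on the line and on the circle. The slab is treated in Section \ref{S5}.

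\begin{remark}
Initial vacuum, which is allowed in \cite{LL} when $\mu>0$, is excluded by \eqref{data}. We also make no claim about the case $\mu=\nu=0$, $\kappa>0$. Our proof uses that the pressure solves an ordinary differential equation along particle paths.
\end{remark}

\section{Estimates on the flux $J$ from the energy}\label{S2}

In Sections \ref{S2} and \ref{S3}, $U$ is as in Theorem \ref{apriori}, and $C,c$ denote positive constants with the dependence stated there. Functions on $\T$ are regarded as periodic functions on $\R$. The letter $I$ denotes an interval of length one, and all estimates are uniform in $I$.

Set
\begin{equation}\label{not}
a=\frac{u_y}{v},\qquad W=\frac12|b|^2,\qquad \sigma=a-P=J+W .
\end{equation}
With $\gamma_\iota=\gamma-\iota(\gamma-1)\ge1$, system \eqref{sys} reads
\begin{gather}
v_t=va,\qquad u_t=J_y,\qquad w_t=b_y,\qquad w_y=v(b_t+ab),\label{eq1}\\
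P_t=(P+\sigma)\big(\iota(\gamma-1)\sigma-\gamma_\iota P\big).\label{eqP}
\end{gather}
It follows that
\begin{equation}\label{eqth}
\theta_t=(\gamma-1)va(\iota a-P).
\end{equation}

\subsection{The energy identity}
Let $\bar W=|\bar b|^2/2$ and $\bar J=-\bar P-\bar W$. Equations \eqref{eq1} and \eqref{eqth} give
\begin{align*}
\big(\tfrac12u^2\big)_t&=\big(u(J-\bar J)\big)_y-va^2+va(P-\bar P)+va(W-\bar W),\\
\big(\tfrac12|w|^2+\tfrac12v|b-\bar b|^2\big)_t&=\big(w\cdot(b-\bar b)\big)_y-va(W-\bar W),\\
\Big(\bar\theta\psi(v/\bar v)+\frac{\bar\theta}{\gamma-1}\psi(\theta/\bar\theta)\Big)_t&=-va(P-\bar P)+\iota va^2\big(1-\bar\theta/\theta\big).
\end{align*}
Adding and integrating yields \eqref{energy}, and $\mathcal E(0)\le C$ by \eqref{data}. Jensen's inequality for $\psi$, together with $W\le|b-\bar b|^2+|\bar b|^2$, then gives
\begin{equation}\label{loc}
\int_I\big(v+\theta+u^2+vW\big)\dd y\le C,\qquad \int_Iv\dd y\ge c .
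\end{equation}

\subsection{The time integral of $J$}
Define
\[
\Phi(t,y)=\int_0^tJ(\tau,y)\dd\tau,\qquad\text{so that}\qquad \Phi_t=J,\quad\Phi_y=u-u_0 .
\]

\begin{lem}\label{LPhi}
We have $|\Phi|\le C$ and $v\ge c$.
\end{lem}
\begin{proof}
Let $I'$ be the interval of length three concentric with $I$. Take a smooth $\zeta$ supported in $I'$ with $0\le\zeta\le1$, $|\zeta'|\le2$ and $\zeta=1$ on $I$. Set $m(t)=\int\zeta v\Phi\dd y$. By \eqref{loc}, the oscillation of $\Phi(t,\cdot)$ on $I'$ is at most $C$, and $\int\zeta v\dd y\ge c$. Hence
\[
\sup_{I'}|\Phi(t,\cdot)|\le C(1+|m(t)|).
\]
Since $v_t=u_y$ and $vJ=u_y-\theta-vW$, integration by parts gives
\[
m'=-\int\zeta'u(\Phi+1)\dd y-\int\zeta\big(u(u-u_0)+\theta+vW\big)\dd y .
\]
Thus $|m'|\le C(1+|m|)$. As $m(0)=0$, we obtain $|\Phi|\le C$. Finally $v\ge v_0e^{\Phi}$ by \eqref{vrep}.
\end{proof}

The lower bound on $v$ will be used without further comment.

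\subsection{Square integrability of $\sigma$}
Set
\[
g(t)=1+\sup_I\int_Iv\sigma^2\dd y .
\]

\begin{lem}\label{Lg}
We have $\int_0^Tg\dd t\le C$. Moreover,
\begin{equation}\label{gbd}
\|\Phi_y(t)\|_{L^\infty}+\sup_I\int_Iv|J|\dd y\le Cg(t)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
At any point where $\theta\le C$ we have
\begin{equation}\label{cold}
v\sigma^2\le2va^2+2\theta^2/v\le C(\mathcal D+1).
\end{equation}
If $\iota=0$, then $\theta=\theta_0(v_0/v)^{\gamma-1}\le C$ everywhere, and the bound on $\int g\dd t$ follows from \eqref{energy}.

Let $\iota=1$, and put $\vartheta=e^{-(\gamma-1)\Phi}\theta$. This is comparable to $\theta$ by Lemma \ref{LPhi}. By \eqref{eqth} and \eqref{not},
\[
\vartheta_t=(\gamma-1)e^{-(\gamma-1)\Phi}v(a\sigma-PJ)=(\gamma-1)e^{-(\gamma-1)\Phi}v(\sigma^2+PW)\ge cv\sigma^2 .
\]
Choose a constant $K$ so large that $\vartheta>K$ implies $\theta>2\bar\theta$. Then $(\vartheta-K)_+\le C\psi(\theta/\bar\theta)$. Integrating over $[0,T]\times\Omega$, we find
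\[
\iint_{\{\vartheta>K\}}v\sigma^2\dd y\dd t\le C\int_\Omega(\vartheta(T)-K)_+\dd y\le C .
\]
On $\{\vartheta\le K\}$ we use \eqref{cold} and \eqref{energy}. This proves the first assertion.

By \eqref{loc} and the Cauchy--Schwarz inequality, $\int_Iv|\sigma|\dd y\le Cg^{1/2}$. Now \eqref{gbd} follows from $vJ=v\sigma-vW$, $u_y=v\sigma+\theta$ and $\sup_I|u|\le\int_I(|u|+|u_y|)\dd y$.
\end{proof}

\section{Estimates for the wave system}\label{S3}

This section proves Theorem \ref{apriori}. Let $Z=(\sigma,W,P)\in\R^3$. We shall use the relations
\begin{equation}\label{elem}
\begin{gathered}
|a|+|J|\le C|Z|,\qquad |P_t|\le C|Z|^2,\qquad W_t^2\le2W|b_t|^2,\\
J_t=\sigma_t-W_t,\qquad \sigma_y=u_t+W_y,\qquad u_{ty}=v_{tt}=v(\sigma_t+P_t+a^2).
\end{gathered}
\end{equation}

\subsection{A balance law for the time derivatives}
Put
\[
\mathcal A=\frac12\big(u_t^2+|w_t|^2+v|b_t|^2\big),\qquad h=b\cdot w_y=v(W_t+2aW).
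\]
Differentiating \eqref{eq1} in time, we get
\begin{gather*}
u_tu_{tt}=(u_tJ_t)_y-v_{tt}J_t,\qquad w_t\cdot w_{tt}=(w_t\cdot b_t)_y-b_t\cdot(vb)_{tt},\\
b_t\cdot(vb)_{tt}=\big(\tfrac12v|b_t|^2\big)_t+\tfrac32va|b_t|^2+v_{tt}W_t .
\end{gather*}
Therefore
\begin{equation}\label{I1}
\mathcal A_t-(u_tJ_t+w_t\cdot b_t)_y=-v_{tt}\sigma_t-\tfrac32va|b_t|^2 .
\end{equation}

The exchange of derivatives is the identity
$(b\cdot w_y)_t-(b\cdot w_t)_y=b_t\cdot w_y-b_y\cdot w_t$.
Since $b\cdot w_t=W_y$, it shows that for every smooth scalar function $\varphi$,
\begin{equation}\label{I2}
(\varphi h)_t-(\varphi W_y)_y=\varphi\big(v|b_t|^2-|w_t|^2+vaW_t\big)+\varphi_th-\varphi_yW_y .
\end{equation}

\begin{lem}\label{Lbal}
Define
\[
\mathcal F=\mathcal A+\tfrac34Jh,\qquad \mathcal Q=u_tJ_t+w_t\cdot b_t+\tfrac34JW_y+\tfrac38J^2u_t .
\]
Then
\begin{equation}\label{bal}
\mathcal F_t+\tfrac32J\mathcal F-\mathcal Q_y+v\big(\sigma_t^2-\tfrac34\sigma_tW_t+\tfrac34W_t^2\big)+\tfrac32v(P+W)|b_t|^2=-\tfrac34u_tW_y+\mathcal R,
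\end{equation}
where $|\mathcal R|\le Cv|Z|^2\big(|\sigma_t|+|W_t|+|Z|^2\big)$.
\end{lem}
\begin{proof}
Add $\frac34$ times \eqref{I2}, with $\varphi=J$, to \eqref{I1}. Using $a=J+P+W$ and $J_y=u_t$, we obtain
\begin{align*}
\mathcal F_t-\big(u_tJ_t+w_t\cdot b_t+\tfrac34JW_y\big)_y={}&-v_{tt}\sigma_t-\tfrac32v(P+W)|b_t|^2-\tfrac34J\big(v|b_t|^2+|w_t|^2\big)\\
&+\tfrac34vaJW_t+\tfrac34J_th-\tfrac34u_tW_y .
\end{align*}
On the right side we substitute
\begin{align*}
-\tfrac34J\big(v|b_t|^2+|w_t|^2\big)&=-\tfrac32J\mathcal F+\tfrac98J^2h+\tfrac34Ju_t^2,\\
Ju_t^2&=\big(\tfrac12J^2u_t\big)_y-\tfrac12J^2v_{tt},\\
J_th&=v(\sigma_t-W_t)W_t+2vaWJ_t,
\end{align*}
and the formula for $v_{tt}$ in \eqref{elem}. This gives \eqref{bal} with
\[
\mathcal R=-v(P_t+a^2)\sigma_t+\tfrac34vaJW_t+\tfrac32vaWJ_t+\tfrac98J^2h-\tfrac38J^2v_{tt}.
\]
The bound on $\mathcal R$ follows from \eqref{elem}.
\end{proof}

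\subsection{The modified energy}
Fix $y_0\in\R$ and let $\chi(y)=1/\cosh(y-y_0)$. Then $|\chi'|\le\chi$ and $\sup_I\chi\le3\inf_I\chi$. Write $\av F=\int_\R\chi F\dd y$, and define
\begin{gather*}
N(t)=1+\av{\mathcal A+v|Z|^3},\qquad L(t)=\av{v|Z|^4},\\
D_1(t)=\av{v\sigma_t^2+vW|b_t|^2},\qquad D_2(t)=\av{W_y^2},\qquad D=D_1+D_2 .
\end{gather*}
These quantities are finite because the solution is smooth, and so is $\bar N(t)=\sup_{y_0}N(t)$. No constant below depends on $y_0$. By \eqref{loc} and \eqref{elem},
\begin{equation}\label{easy}
\av{v|Z|^2}\le CN,\qquad \av{vW_t^2+vJ_t^2}\le CD_1 .
\end{equation}

\begin{lem}\label{LN}
For $0\le t_0\le t_1\le T$,
\begin{equation}\label{Nest}
N(t_1)+\int_{t_0}^{t_1}D\dd t\le CN(t_0)+C\int_{t_0}^{t_1}(L+gN)\dd t .
\end{equation}
\end{lem}
\begin{proof}
Let $f=e^{3\Phi/2}$. Then $f_t=\frac32Jf$. By Lemmas \ref{LPhi} and \ref{Lg}, $c\le f\le C$ and $|(\chi f)_y|\le Cg^{1/2}\chi$. Note also that
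\[
\sigma_t^2-\tfrac34\sigma_tW_t+\tfrac34W_t^2\ge\tfrac12\sigma_t^2 .
\]
Multiplying \eqref{bal} by $\chi f$ and integrating in $y$, we get
\[
\ddt\av{f\mathcal F}+cD_1\le C\av{g^{1/2}|\mathcal Q|+|u_tW_y|+|\mathcal R|}.
\]
For any $\eps>0$, Young's inequality gives
\begin{align*}
g^{1/2}|\mathcal Q|+|u_tW_y|&\le\eps\big(vJ_t^2+W_y^2\big)+C_\eps\big(g\mathcal A+gJ^2+J^4\big),\\
|\mathcal R|&\le\eps v\big(\sigma_t^2+W_t^2\big)+C_\eps v|Z|^4 .
\end{align*}
In view of \eqref{easy}, there is $c_1>0$ such that for every $\eps>0$,
\begin{equation}\label{A1}
\ddt\av{f\mathcal F}+c_1D_1\le\eps D_2+C_\eps(L+gN).
\end{equation}

To control $D_2$, take $\varphi=W$ in \eqref{I2}:
\[
(Wh)_t-(WW_y)_y+W_y^2+W|w_t|^2=vW|b_t|^2+vW_t^2+3vaWW_t .
\]
Multiplying by $\chi$ and integrating, we find a constant $C_1$ such that
\begin{equation}\label{A2}
\ddt\av{Wh}+\frac12D_2\le C_1(D_1+L+N).
\end{equation}
Next, $(v|Z|^3)_t\le3v|Z|^2(|\sigma_t|+|W_t|)+Cv|Z|^4$. Hence for every $\eps'>0$,
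\begin{equation}\label{A3}
\ddt\av{v|Z|^3}\le\eps'D_1+C_{\eps'}L .
\end{equation}

Fix $\delta=c_1/(4C_1)$ and $\eps=\delta/4$. We have
\[
(|J|+W)|h|\le Cv|Z|^{3/2}|b_t|+Cv|Z|^3 .
\]
So for a sufficiently large constant $M$, the functional
\[
\widetilde N=1+\av{f\mathcal F+\delta Wh+Mv|Z|^3}
\]
satisfies $cN\le\widetilde N\le CN$. Choose $\eps'=c_1/(4M)$. Adding \eqref{A1}, $\delta$ times \eqref{A2} and $M$ times \eqref{A3} gives
\[
\widetilde N'+\frac{c_1}2D_1+\frac\delta4D_2\le C(L+gN).
\]
Integration in time proves \eqref{Nest}.
\end{proof}

\subsection{The quartic term}
We estimate $P$, $J$ and $\sigma$ by three different arguments.

\begin{lem}\label{LL4}
Suppose that $\omega:=\int_{t_0}^{t_1}g\dd t\le1$. Then
\begin{equation}\label{Lest}
\int_{t_0}^{t_1}L\dd t\le C\bar N(t_0)^2+C\int_{t_0}^{t_1}gN\dd t+C\omega\int_{t_0}^{t_1}(D+L)\dd t .
\end{equation}
\end{lem}
\begin{proof}
Since $W=\sigma-J$, we have $|Z|^4\le C(P^4+J^4+\sigma^4)$.

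\emph{Step 1: the pressure.} By \eqref{eqP} and $1-3\gamma_\iota\le-2$,
\[
(vP^3)_t=vP^2(P+\sigma)\big((1-3\gamma_\iota)P+3\iota(\gamma-1)\sigma\big)\le-vP^4+Cv\sigma^4 .
\]
Therefore
\begin{equation}\label{B1}
\int_{t_0}^{t_1}\av{vP^4}\dd t\le N(t_0)+C\int_{t_0}^{t_1}\av{v\sigma^4}\dd t .
\end{equation}

\emph{Step 2: the flux.} Since $J_y=u_t$,
\[
\sup_I|J|^{3/2}\le\int_I|J|^{1/2}\big(|J|+\tfrac32|u_t|\big)\dd y .
\]
Squaring and applying the Cauchy--Schwarz inequality gives
\[
\sup_I|J|^3\le C\Big(\int_Iv|J|\dd y\Big)\int_I(J^2+u_t^2)\dd y .
\]
With \eqref{gbd} we conclude that
\[
\int_IvJ^4\dd y\le\sup_I|J|^3\int_Iv|J|\dd y\le Cg\int_I(J^2+u_t^2)\dd y .
\]
Take $I=I_k=[k,k+1]$, multiply by $\chi_k=\sup_{I_k}\chi$ and sum over $k\in\mathbb Z$. The result is
\begin{equation}\label{B2}
\av{vJ^4}\le CgN .
\end{equation}

\emph{Step 3: the function $\sigma$.} Let $S_k=[t_0,t_1]\times I_k$, so that $\iint_{S_k}v\sigma^2\le\omega$. As in the proof of Ladyzhenskaya's inequality,
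\[
\iint_{S_k}v\sigma^4\le\Big(\int_{t_0}^{t_1}\sup_{y\in I_k}\sigma^2\dd t\Big)\Big(\int_{I_k}\sup_{t_0\le t\le t_1}v\sigma^2\dd y\Big)=:F_1F_2 .
\]
We bound $F_1$ by the fundamental theorem of calculus in $y$, and $F_2$ by the same theorem in $t$, using $(v\sigma^2)_t=v\sigma(2\sigma_t+a\sigma)$. After the Cauchy--Schwarz inequality this gives
\begin{align*}
F_1^2&\le C\omega\iint_{S_k}(\sigma^2+\sigma_y^2)\le C\omega\iint_{S_k}\big(\sigma^2+u_t^2+W_y^2\big),\\
F_2^2&\le2\Big(\int_{I_k}v\sigma^2(t_0,y)\dd y\Big)^2+C\omega\iint_{S_k}v\big(\sigma_t^2+|Z|^4\big).
\end{align*}
By \eqref{easy} with $y_0=k$, the integral at time $t_0$ is at most $C\bar N(t_0)$. Now use $F_1F_2\le F_1^2+F_2^2$, multiply by $\chi_k$ and sum. Since $\sum_k\chi_k\le C$,
\begin{equation}\label{B3}
\int_{t_0}^{t_1}\av{v\sigma^4}\dd t\le C\bar N(t_0)^2+C\omega\int_{t_0}^{t_1}(N+D+L)\dd t .
\end{equation}
As $\omega\le1\le g$, estimates \eqref{B1}--\eqref{B3} imply \eqref{Lest}.
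\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
By Lemmas \ref{LN} and \ref{LL4}, there is a constant $\omega_0\in(0,1]$ such that the last term of \eqref{Lest} can be absorbed whenever $\int_{t_0}^{t_1}g\dd t\le\omega_0$. For such times,
\[
N(t_1)\le C\bar N(t_0)^2+C\int_{t_0}^{t_1}gN\dd t .
\]
Apply Gronwall's inequality and take the supremum over $y_0$. This gives $\bar N\le C\bar N(t_0)^2$ on $[t_0,t_1]$. By Lemma \ref{Lg}, $[0,T]$ is a union of at most $C$ such intervals. The assumptions on the data give $\bar N(0)\le C$. Hence
\[
\sup_{0\le t\le T}\bar N(t)\le C .
\]

Since $J_y=u_t$ and $b_y=w_t$, both $J$ and $b$ are bounded in $H^1(I)$, uniformly in $t$ and $I$. Thus $|J|+|b|+|\sigma|\le C$. Equation \eqref{eqP} gives $P_t\le C\sigma^2$, so $P\le C$ and $|a|\le C$. Finally, $v_t=va$ and $P_t\ge-\gamma aP$ give $v\le C$ and $P\ge c$. Then $u_y=va$ is bounded as well. \qed

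\section{Existence and uniqueness for the coupled system}\label{S4}

In this section $\Omega=\R$ or $\T$.

\subsection{The $H^1$ estimate}

\begin{lem}\label{LH1}
Every smooth solution on $[0,T]$ whose data obey \eqref{data} satisfies \eqref{bound}. The constant depends only on $\Lambda$ and on an upper bound for $T$.
\end{lem}
\begin{proof}
Consider first a time interval on which
\begin{equation}\label{K}
K^{-1}\le v\le K,\qquad K^{-1}\le P\le K,\qquad |b|\le K ,
\end{equation}
and let constants depend on $K$. Put $A=1+\|a\|_{L^\infty}$ and
\[
Y=\|U\|^2+\int_\Omega\Big(v_y^2+P_y^2+u_y^2+|b_y|^2+\frac{|w_y|^2}v\Big)\dd y .
\]
Then $Y$ is comparable to $\|U\|_{H^1}^2$. From $va_y=u_{yy}-av_y$ and \eqref{sys},
\begin{equation}\label{Ut}
\|a_y\|+\|U_t\|\le C\big(\|u_{yy}\|+AY^{1/2}\big).
\end{equation}
We also have
\begin{gather*}
v_{yt}=u_{yy},\qquad P_{yt}=-\gamma aP_y+\big(2\iota(\gamma-1)a-\gamma P\big)a_y,\\
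\frac12\ddt\|u_y\|^2+\int_\Omega\frac{u_{yy}^2}v\dd y=\int_\Omega u_{yy}\Big(\frac{av_y}v+P_y+W_y\Big)\dd y,\\
\frac12\ddt\int_\Omega\Big(|b_y|^2+\frac{|w_y|^2}v\Big)\dd y=-\int_\Omega\Big(b_y\cdot(ab)_y+\frac{a|w_y|^2}{2v}\Big)\dd y .
\end{gather*}
Apart from the viscous term, every contribution to $Y'$ is at most $CAY^{1/2}(\|u_{yy}\|+AY^{1/2})$. Hence
\begin{equation}\label{Y}
Y'+c\|u_{yy}\|^2\le CA^2Y .
\end{equation}

Choose $K=K(\Lambda)$ so that the data satisfy \eqref{K} with $K/2$ in place of $K$. Since $\|a\|_{L^\infty}^2\le CY^{1/2}\|u_{yy}\|$, inequality \eqref{Y} gives $Y'+\frac c2\|u_{yy}\|^2\le C(Y+Y^3)$ as long as \eqref{K} holds. So $Y$ and $\int_0^t(\|u_{yy}\|^2+\|U_t\|^2)\dd\tau$ stay bounded for a short time. During that time $\|U(t)-U_0\|_{L^\infty}\le Ct^{1/4}$ by interpolation. By continuity there is $t_*=t_*(\Lambda)>0$ such that \eqref{K} and \eqref{bound} hold up to time $\min\{t_*,T\}$.

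If $T>t_*$, there is $t_0\in(0,t_*)$ with $\|u_{yy}(t_0)\|\le C(\Lambda)$. Apply Theorem \ref{apriori} with initial time $t_0$. It bounds $A$ on $[t_0,T]$ and gives \eqref{K} there with a new constant. Then \eqref{Y} and \eqref{Ut} complete the proof.
\end{proof}

\subsection{Global existence of smooth solutions}
We use the local existence theorem for symmetric hyperbolic--parabolic systems \cite{VH}, \cite[Chapter II]{Kaw}. It concerns systems
\[
A^0(z)z_t+A^1(z)z_y=f_1(z,u_y),\qquad u_t-B(z)u_{yy}=f_2(z,z_y,u_y),
\]
with coefficients that are smooth for $z$ in an open convex set $\mathcal O$. The matrix $A^0$ is symmetric and positive definite, $A^1$ is symmetric, $B>0$, and a constant state $(\bar z,0)$ is a solution. Let $s\ge3$ be an integer, let $(z_0-\bar z,u_0)\in H^s$, and let $z_0$ take values in a compact subset of $\mathcal O$. Then there is a unique solution with $(z-\bar z,u)\in C([0,T_0];H^s)$ and $u\in L^2(0,T_0;H^{s+1})$. The time $T_0>0$ depends only on the $H^s$ norm of the data and on the compact set. The proof is by energy estimates and is the same on $\R$ and $\T$.

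System \eqref{sys} has this form with $z=(v,P,w,b)$, $\mathcal O=\{v>0,\,P>0\}$, $A^0=\operatorname{diag}(1,1,1,1,v,v)$ and $B=1/v$.

\begin{lem}\label{Lsmooth}
If $U_0\in H^s$ for all $s$ and \eqref{data} holds, then there is a smooth solution on $[0,T]$ for every $T$.
\end{lem}
\begin{proof}
\emph{Step 1: a continuation criterion.} Suppose that
\begin{equation}\label{crit}
\|U\|_{W^{1,\infty}}+\|1/v\|_{L^\infty}+\|1/P\|_{L^\infty}
\end{equation}
is bounded on a time interval. For $k\le s$, the Moser inequalities \cite[Chapter 2]{Maj} give
\begin{gather*}
\|(v_t,P_t,ab)\|_{H^s}\le C\big(\|U\|_{H^s}+\|u_y\|_{H^s}\big),\\
\|W-\bar W\|_{H^s}+\big\|[\partial_y^k,v^{-1}](u_y,w_y)\big\|\le C\|U\|_{H^s}.
\end{gather*}
Write the equation for $b$ as $b_t=v^{-1}w_y-ab$, and apply $\partial_y^k$ to the system. Multiply the equation for $b$ by $v\partial_y^k(b-\bar b)$, and the other equations by the corresponding components of $\partial_y^kU$. The top order terms in $w$ and $b$ cancel after integration. We obtain
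\[
Y_s'+c\|u_y\|_{H^s}^2\le CY_s
\]
for a functional $Y_s$ comparable to $\|U\|_{H^s}^2$. So the maximal existence time $T^*$ is the same for all $s\ge3$, and the solution is smooth before $T^*$. If $T^*<\infty$, then \eqref{crit} is unbounded on $[0,T^*)$.

Assume that $T^*<\infty$. By Theorem \ref{apriori} and Lemma \ref{LH1}, the functions $v^{\pm1}$, $P^{\pm1}$, $b$, $a$ and the norm $\|U\|_{H^1}$ are bounded on $[0,T^*)$.

\emph{Step 2: first time derivatives.} Now $|v_{tt}-v\sigma_t|\le C|a|$. Integrate \eqref{I1} over $\Omega$ and use Gronwall's inequality. This shows that
\[
u_t,w_t,b_t\in L^\infty(0,T^*;L^2),\qquad \sigma_t,a_t\in L^2(0,T^*;L^2).
\]

\emph{Step 3: second time derivatives.} Let $X=1+\frac12\int_\Omega(u_{tt}^2+|w_{tt}|^2+v|b_{tt}|^2)\dd y$. The computation leading to \eqref{I1}, with one more time derivative, gives
\[
X'=-\int_\Omega\Big(v_{ttt}\big(\sigma_{tt}-|b_t|^2\big)+\frac52va|b_{tt}|^2+3v_{tt}\,b_t\cdot b_{tt}\Big)\dd y .
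\]
Here $|v_{ttt}-v\sigma_{tt}|+|v_{tt}|\le C(|a|+|a_t|)$. Since $b_{ty}=w_{tt}$, we also have $\|b_t\|_{L^\infty}+\||b_t|^2\|\le CX^{1/2}$. Hence
\[
X'+c\|\sigma_{tt}\|^2\le C\big(1+\|a_t\|^2\big)X .
\]
So $X$ is bounded and $\sigma_{tt}\in L^2(0,T^*;L^2)$. It follows that $\|\sigma_t\|$, $\|v_{tt}\|$ and $\|b_t\|_{L^\infty}$ are bounded.

\emph{Step 4: conclusion.} The function $w_y=v(b_t+ab)$ is bounded. The functions $b_y=w_t$, $b_{yy}=(vb)_{tt}$, $J_y=u_t$ and $J_{yy}=v_{tt}$ are bounded in $L^2$. Hence $b_y$, $J_y$ and $\sigma_y$ are bounded pointwise. Differentiating $v_t=v(P+\sigma)$ and \eqref{eqP} in $y$ gives a linear system of ordinary differential equations for $(v_y,P_y)$, with bounded coefficients and bounded forcing. Thus \eqref{crit} is bounded on $[0,T^*)$, which contradicts Step 1.
\end{proof}

\subsection{Stability}
At the $H^1$ level, comparing two solutions requires a trace estimate for $b_t$. This is now available, because $v_y$ is under control.

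\begin{lem}\label{Ltr}
A smooth solution whose data obey \eqref{data} satisfies $\sup_y\int_0^T|b_t|^2\dd t\le C(\Lambda,T)$.
\end{lem}
\begin{proof}
By \eqref{eq1},
\[
\Big(|b_y|^2+\frac{|w_y|^2}v\Big)_y=2(b_y\cdot w_y)_t+\frac{v_y}{v^2}|w_y|^2+2w_y\cdot(ab)_y .
\]
Let $G(y)=\int_0^T(|b_y|^2+|w_y|^2/v)\dd t$ and $p(y)=|v_0'(y)|+\int_0^T|u_{yy}|\dd t$. Then $|v_y|\le p$. By Lemma \ref{LH1} and \eqref{Ut}, there is a function $r(y)$ such that
\[
|G'|\le CpG+r,\qquad \|G\|_{L^1}+\|p\|_{L^2}+\|r\|_{L^1}\le C .
\]
Every unit interval contains a point where $G\le C$. Gronwall's inequality in $y$ therefore gives $G\le C$ everywhere. It remains to recall that $b_t=w_y/v-ab$ and $\int_0^T\|a\|_{L^\infty}^2\dd t\le C$.
\end{proof}

\begin{lem}\label{Lst}
Let $U$ be a strong solution on $[0,T]$. Let $\tilde U$ be a smooth solution whose data obey \eqref{data}. Write $\hat v=v-\tilde v$, and similarly for the other unknowns. Then
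\[
\sup_{0\le t\le T}\|\hat U\|^2+\int_0^T\|\hat u_y\|^2\dd t\le C\|\hat U(0)\|^2 ,
\]
where $C$ depends only on $\Lambda$, $T$ and the left side of \eqref{bound} for $U$.
\end{lem}
\begin{proof}
The function $A=1+\|a\|_{L^\infty}+\|\tilde a\|_{L^\infty}$ belongs to $L^2(0,T)$. We have $v\hat a=\hat u_y-\tilde a\hat v$, and
\begin{gather*}
\hat v_t=\hat u_y,\qquad \hat u_t=(\hat a-\hat P-\hat W)_y,\qquad |\hat P_t|\le CA\big(|\hat P|+|\hat a|\big),\\
\hat w_t=\hat b_y,\qquad v\hat b_t=\hat w_y-\hat u_yb-\tilde u_y\hat b-\hat v\,\tilde b_t .
\end{gather*}
Let $V=\int_\Omega(\hat v^2+\hat u^2+\hat P^2+|\hat w|^2+v|\hat b|^2)\dd y$. The regularity in Definition \ref{def} justifies the $L^2$ energy estimate, which reads
\begin{equation}\label{V}
V'+c\|\hat u_y\|^2\le CA^2V+2\|\hat v\,\tilde b_t\|\,\|\hat b\| .
\end{equation}
By Lemma \ref{Ltr} and $\hat v_t=\hat u_y$,
\[
\int_0^t\|\hat v\,\tilde b_t\|^2\dd\tau\le C\int_\Omega\sup_{\tau\le t}\hat v^2\dd y\le CV(0)+C\int_0^t\|\hat u_y\|^2\dd\tau .
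\]
Integrate \eqref{V} in time and apply Young's inequality to its last term. This gives
\[
V(t)+\frac c2\int_0^t\|\hat u_y\|^2\dd\tau\le CV(0)+C\int_0^tA^2V\dd\tau ,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} on the line and on the circle}
Let $U_0^n$ be mollifications of $U_0$ by nonnegative kernels. They satisfy \eqref{data} and converge to $U_0$ in $H^1$. By Lemmas \ref{Lsmooth} and \ref{LH1}, the corresponding smooth solutions $U^n$ exist on $[0,T]$ and obey \eqref{bound} uniformly.

By Lemma \ref{Lst}, $U^n$ converges in $C([0,T];L^2)$ and $u^n_y$ converges in $L^2(0,T;L^2)$. Interpolation with \eqref{bound} shows that $U^n$ also converges uniformly. These convergences allow us to pass to the limit in \eqref{sys} and \eqref{energy}. The limit is a strong solution satisfying \eqref{bound}.

By Lemma \ref{Lst} again, every strong solution with data $U_0$ is the limit of $U^n$. This proves uniqueness. Applying the same lemma to two approximating sequences gives \eqref{lip}. The statement on smoothness is Lemma \ref{Lsmooth}. \qed

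\section{The problem with boundary conditions}\label{S5}

It remains to prove Theorem \ref{main} for $\Omega=(0,\ell)$. System \eqref{sys} is invariant under reflection of $y$ about a point, combined with either of the maps
\[
(v,u,w,b,P)\mapsto(v,-u,-w,b,P),\qquad (v,u,w,b,P)\mapsto(v,-u,w,-b,P).
\]
Associate the first map with a wall where $u=w=0$, and the second with a wall where $u=b=0$. At each wall, the components that change sign are exactly those required to vanish.

The two maps are commuting involutions. Repeated reflection therefore extends the data to an $H^1$ function on $\R/4\ell\mathbb Z$ that is invariant under the symmetries of both walls. Section \ref{S4} provides a global periodic strong solution. By uniqueness it has the same symmetries, so its restriction to $(0,\ell)$ satisfies \eqref{BC}. The relations \eqref{bound}, \eqref{lip} and \eqref{energy} pass to the restriction, since each integral over a period is four times the integral over $(0,\ell)$.

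Conversely, the odd extension of a function in $H^2\cap H^1_0$ belongs to $H^2$. Hence any strong solution in the slab extends by the same reflections to a periodic strong solution. Uniqueness in the slab follows, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
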